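\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\biboptions{compress}
\newdefinition{theorem}{Theorem}[section]
\newdefinition{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lp}{L^{p}(\mathcal{E})}
\newcommand{\Mod}[1]{L^{#1}_{\mathcal{F}}(\mathcal{E})}
\newcommand{\Tel}{\mathcal{T}_{\varepsilon,\lambda}}
\newcommand{\Tc}{\mathcal{T}_{c}}
\newcommand{\nn}[1]{|||#1|||}
\newcommand{\eop}{\hfill$\square$}
\journal{ }

\begin{document}
\begin{frontmatter}

\title{Short proofs of the duality and extension theorems in the module approach to conditional risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Zhao and Zeng proved that every $L^0$--convex conditional risk measure on $L^p(\mathcal{E})$, $1\leq p\leq+\infty$, extends uniquely to the module $L^p_{\mathcal{F}}(\mathcal{E})$, and that the dual representations on the two spaces are equivalent. Their proof rests on a Fenchel--Moreau theorem for random locally convex modules and on a theory of $L^0$--pre-barreled modules. We prove their theorem from locality and scalar convex analysis alone. For $p<+\infty$ the argument shows that all their equivalent conditions hold automatically. We also give an independent short proof of their Fenchel--Moreau theorem, for the $(\varepsilon,\lambda)$--topology and the locally $L^0$--convex topology at once, without any separation theorem.
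\end{abstract}

\begin{keyword}
Random locally convex module \sep Fenchel--Moreau theorem \sep Local property \sep $L^0$--convex conditional risk measure
\end{keyword}
\end{frontmatter}

\noindent{\bf Contents}

\noindent 1. Introduction\\
2. Preliminaries\\
3. Fenchel--Moreau duality under the two kinds of topologies\\
4. Extension and dual representation of conditional risk measures\\
References

\section{Introduction}

Random functional analysis studies spaces whose scalars and norms are random variables. Its basic objects, random normed modules and random locally convex modules, were developed by Guo under the $(\varepsilon,\lambda)$--topology, cf. \cite{Guo}. In 2009 Filipovi\'c, Kupper and Vogelpoth \cite{FKV} introduced the locally $L^0$--convex topology. They went on to study conditional risk measures on the modules $\Mod p$ in \cite{FKV2}, whereas the earlier theory \cite{BN,DS} had used $L^\infty(\mathcal E)$.

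In 2012 Guo, Zhao and Zeng \cite{GZZ} showed that the module approach contains the vector space approaches. An $L^0$--convex risk measure on $\Lp$ has a unique extension to $\Mod p$, and it has a dual representation exactly when the extension has one, which is in turn characterized by semicontinuity \cite[Theorems 4.21, 4.25, 4.28 and 4.31]{GZZ}; see also \cite{GZZ14}. The foundation of this result is their Fenchel--Moreau theorem \cite[Theorems 3.13 and 4.5]{GZZ}. We prove the former as Theorem \ref{main} and the latter as Theorem \ref{FM}. Neither proof uses the other, and neither uses any theorem of random functional analysis. They differ from the earlier proofs in three respects.

First, the Fenchel--Moreau theorem is obtained in \cite{GZZ,GZZ15} from separation of a point and an epigraph, together with comparisons of the two closures and of the two random conjugate spaces. The accompanying analysis of lower semicontinuity was completed in \cite[Theorem 2.13]{GZW}. Avil\'es and Zapata \cite{AZ} derive the theorem for stable modules by Boolean-valued transfer. We instead approximate the function from below by Lipschitz convex functions and take their algebraic subgradients. No vertical hyperplanes occur, and the subgradients are continuous for both topologies. The approximation is the classical Pasch--Hausdorff envelope \cite{RW}, and the route is close to Simons' treatment of the scalar theorem \cite{Simons}.

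Second, the representation of a risk measure $f$ needs no duality theory for modules. An approximate subgradient of the real function $x\mapsto\E f(x)$ is already an approximate conditional subgradient of $f$. Taking expectations in this way is the device of Detlefsen and Scandolo \cite{DS}; Orihuela and Zapata \cite{OZ} combine it with module extensions in Orlicz spaces. For $p<+\infty$, representability on $\Lp$ without a continuity assumption was proved by Trevi\~no-Aguilar \cite{TA}, by separation and exhaustion. Here a single subgradient replaces both steps. The extension itself is the one constructed in \cite{GZZ}.

Third, continuity of the extension in the locally $L^0$--convex topology is reached in \cite{GZZ} through random duality pairs, a bipolar theorem, a resonance theorem and $L^0$--pre-barreled modules. We get it by taking the expectation of a modulus of continuity and applying the scalar Namioka--Klee argument of \cite{BF}. Automatic continuity on modules was studied earlier by Kupper and Vogelpoth \cite{KV}. The general theory of pre-barreled modules is thus bypassed, and we do not reprove it.

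Section 2 collects definitions and two lemmas, Section 3 treats Fenchel--Moreau duality, and Section 4 treats risk measures. The following notation is fixed.

$(\Omega,\F,P)$ is a probability space, and all scalars are real.

$L^0=L^0(\F)$ and $\bar L^0$ consist of the classes of real and of extended real random variables, and $L^0_{++}=\{\xi\in L^0\mid\xi>0\text{ a.s.}\}$.

$\bigvee$ and $\bigwedge$ are the essential supremum and infimum. Each is attained along a countable subfamily, and along a monotone sequence if the family is directed.

$I_A$ is the indicator of $A\in\F$, and $[\xi<\eta]$ is the event where $\xi<\eta$. A relation ``on $A$'' holds a.s. on $A$. We set $0\cdot(\pm\infty)=0$.

\section{Preliminaries}

\subsection{Basic notions}

\begin{definition}(See \cite{Guo,FKV}.)
An $L^0$--seminorm on an $L^0$--module $E$ is a subadditive map $\|\cdot\|:E\to L^0$ with $\|\xi x\|=|\xi|\,\|x\|$ for $\xi\in L^0$. A random locally convex module $(E,\mathcal P)$ is an $L^0$--module with a family $\mathcal P$ of $L^0$--seminorms that separates points. For finite $Q\subset\mathcal P$, let $\|\cdot\|_Q$ be the maximum of the members of $Q$.

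The $(\varepsilon,\lambda)$--topology $\Tel$ has the basic zero neighborhoods $\{x\mid P[\|x\|_Q<\varepsilon]>1-\lambda\}$, with real $\varepsilon>0$ and $0<\lambda<1$. The finer, locally $L^0$--convex topology $\Tc$ has the basic zero neighborhoods $\{x\mid\|x\|_Q\leq\varepsilon\}$, with $\varepsilon\in L^0_{++}$. Both apply to $(L^0,|\cdot|)$. We write $E^*_{\varepsilon,\lambda}$ and $E^*_c$ for the respective modules of continuous $L^0$--linear maps $E\to L^0$.

$E$ has the countable concatenation property if, for every countable measurable partition $\{A_j\}$ of $\Omega$ and all $x_j\in E$, there is $x\in E$ with $I_{A_j}x=I_{A_j}x_j$ for all $j$. This $x$ is written $\sum_jI_{A_j}x_j$.
\end{definition}

\begin{definition}(See \cite{FKV,GZZ}.)
A subset $S$ of an $L^0$--module is $L^0$--convex if it contains $tx+(1-t)z$ for all $x,z\in S$ and $t\in L^0$ with $0\leq t\leq1$. A function $f:S\to\bar L^0$ is $L^0$--convex if $f(tx+(1-t)z)\leq tf(x)+(1-t)f(z)$ for all such $x,z,t$. It is proper if $f(x)>-\infty$ a.s. for all $x$ and $f(x_0)\in L^0$ for some $x_0$. It is local if $I_Ax=I_Az$ implies $f(x)=f(z)$ on $A$.

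A proper $f$ on $(E,\mathcal P)$ is $\Tel$--lower semicontinuous if $\operatorname{epi}f=\{(x,a)\in E\times L^0\mid f(x)\leq a\}$ is closed in the product of the $(\varepsilon,\lambda)$--topologies. It is $\Tc$--lower semicontinuous if $\{x\mid f(x)\leq a\}$ is $\Tc$--closed for every $a\in L^0$.
\end{definition}

Suprema of local functions are local. A proper $L^0$--convex function is local: if $I_Ax=I_Az$, then $x=I_Az+I_{A^c}x$, so $f(x)\leq f(z)$ on $A$, and we may exchange $x$ and $z$.

\subsection{Two elementary lemmas}

Let $G$ be $\mathbb R$ or $L^0$. We use the Hahn--Banach theorem in Kantorovich's form \cite[Chapter 1]{AB}: a sublinear map from a real vector space to $G$ dominates some real-linear map.

\begin{lemma}\label{sub}
Let $V$ be a real vector space, $\phi:V\to G$ convex and $x\in V$. There is a real-linear $u:V\to G$ with $u(h)\leq\phi(x+h)-\phi(x)$ for all $h\in V$.
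\end{lemma}

\begin{proof}
The quotients $(\phi(x+th)-\phi(x))/t$ decrease as the real number $t\downarrow0$, and they are bounded below by $\phi(x)-\phi(x-h)$. Their infimum is sublinear in $h$, by convexity. Take $u$ below it. \eop
\end{proof}

\begin{lemma}\label{exp}
If $S$ is nonempty and $L^0$--convex and $g:S\to L^1(\F)$ is local, then $\E\bigvee_{x\in S}g(x)=\sup_{x\in S}\E g(x)$.
\end{lemma}

\begin{proof}
With $A=[g(x)\geq g(z)]$ we have $g(I_Ax+I_{A^c}z)=g(x)\vee g(z)$. Hence $g(S)$ is directed upwards, and monotone convergence applies. \eop
\end{proof}

\section{Fenchel--Moreau duality under the two kinds of topologies}

For a proper $f:E\to\bar L^0$ and an $L^0$--linear $u:E\to L^0$, put $f^*(u)=\bigvee_{y\in E}\{u(y)-f(y)\}$. Let $f^{**}_c(x)$ and $f^{**}_{\varepsilon,\lambda}(x)$ be the suprema of $u(x)-f^*(u)$ over $E^*_c$ and $E^*_{\varepsilon,\lambda}$, respectively. This section proves the following.

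\begin{theorem}\label{FM}
Let $(E,\mathcal P)$ be a random locally convex module and $f:E\to\bar L^0$ a proper $L^0$--convex function. Assume one of the following:

\noindent (a). $f$ is $\Tel$--lower semicontinuous;

\noindent (b). $f$ is $\Tc$--lower semicontinuous and $E$ has the countable concatenation property.

\noindent Then $f=f^{**}_c=f^{**}_{\varepsilon,\lambda}$.
\end{theorem}

Fix $x_0$ with $c:=f(x_0)\in L^0$. For finite $Q\subset\mathcal P$ and $k\in\mathbb N$, put
\[
m_{Q,k}(x)=\bigwedge\{f(y)\mid\|y-x\|_Q\leq1/k\}.
\]
This increases with $Q$ and $k$. The hypotheses (a) and (b) enter only through the next lemma, which is a variant of \cite[Theorem 2.13]{GZW}.

\begin{lemma}\label{lsc}
$f(x)=\bigvee_{Q,k}m_{Q,k}(x)$ for every $x\in E$.
\end{lemma}

\begin{proof}
The supremum is at most $f(x)$. If equality fails, there are a rational $a$ and an event $A$ with $P(A)>0$ such that $m_{Q,k}(x)<a<f(x)$ on $A$ for all $Q,k$. Put $x'=I_Ax+I_{A^c}x_0$ and $a'=I_Aa+I_{A^c}c$. By locality, $(x',a')\notin\operatorname{epi}f$.

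Fix $Q$ and $\varepsilon\in L^0_{++}$. The events $[1/k\leq\varepsilon]$ cover $\Omega$, and each $m_{Q,k}(x)$ is a countable infimum. So there are a countable partition $\{A_j\}$ of $A$ and points $y_j$ with
\[
\|y_j-x\|_Q\leq\varepsilon\quad\text{and}\quad f(y_j)\leq a\quad\text{on }A_j.
\]

In case (b), $z=I_{A^c}x_0+\sum_jI_{A_j}y_j$ satisfies $f(z)\leq a'$ and $\|z-x'\|_Q\leq\varepsilon$. Thus $x'$ lies in the $\Tc$--closure of $\{f\leq a'\}$, a contradiction.

In case (a), let $C_n=\Omega\setminus\bigcup_{j\leq n}A_j$ and
\[
(z_n,a_n)=I_{C_n}(x_0,c)+\sum_{j\leq n}I_{A_j}(y_j,a)\in\operatorname{epi}f.
\]
Outside $A\cap C_n$, whose probability tends to $0$, we have $\|z_n-x'\|_Q\leq\varepsilon$ and $a_n=a'$. Thus $(x',a')$ lies in the closure of $\operatorname{epi}f$, again a contradiction. \eop
\end{proof}

\noindent{\sc Proof of Theorem \ref{FM}.}
Fix $x\in E$ and let $s=\bigvee\{u(x)-f^*(u)\mid u\in E^*_c\cap E^*_{\varepsilon,\lambda}\}$. Both biconjugates at $x$ lie between $s$ and $f(x)$, so it suffices to show $s\geq f(x)$. For $n\in\mathbb N$ define
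\[
\phi_{Q,n}(z)=\bigwedge_{y\in E}\{f(y)+n\|z-y\|_Q\}.
\]

\emph{Step 1: $s\geq\phi_{Q,n}(x)$.} Write $\phi=\phi_{Q,n}$. Then $\phi\leq f$, $\phi<+\infty$, and $\phi(z)\leq\phi(z')+n\|z-z'\|_Q$. Hence the event $B=[\phi(z)>-\infty]$ does not depend on $z$. The function $I_B\phi$ is $L^0$--valued, and it is convex because $f(y)+n\|z-y\|_Q$ is jointly convex in $(y,z)$. Lemma \ref{sub} gives a real-linear $u$ with
\[
u(h)\leq I_B\phi(x+h)-I_B\phi(x)\leq n\|h\|_Q\qquad(h\in E).
\]

So $|u(h)|\leq n\|h\|_Q$. In particular $u(I_Ah)$ vanishes off $A$ and $u(I_{A^c}h)$ vanishes on $A$, whence $u(I_Ah)=I_Au(h)$. Thus $u(\xi h)=\xi u(h)$ for simple $\xi$, and for all $\xi\in L^0$ by a.s. approximation and the same bound. Therefore $u\in E^*_c\cap E^*_{\varepsilon,\lambda}$.

On $B$ we have $u(y)-f(y)\leq u(y)-\phi(y)\leq u(x)-\phi(x)$ for every $y$, so $u(x)-f^*(u)\geq\phi(x)$ there. Off $B$ we have $\phi(x)=-\infty$. This proves Step 1.

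\emph{Step 2: $s\geq m_{Q,k}(x)$ on $B_{Q,k}:=[m_{Q,k}(x_0)\geq c-1]$.} Given $y\in E$, let $t=(1+k\|y-x_0\|_Q)^{-1}$, so that $\|t(y-x_0)\|_Q\leq1/k$. On $B_{Q,k}$,
\[
c-1\leq f(x_0+t(y-x_0))\leq(1-t)c+tf(y),
\]
and therefore $f(y)\geq c-1-k\|y-x_0\|_Q$. For $n\geq k$ it follows that
\[
f(y)+n\|x-y\|_Q\geq c-2-k\|x-x_0\|_Q+n/k
\]
on $B_{Q,k}\cap[\|x-y\|_Q>1/k]$. On $[\|x-y\|_Q\leq1/k]$ we have $f(y)\geq m_{Q,k}(x)$, as is seen by replacing $y$ with $x$ off this event. Hence
\[
s\geq\phi_{Q,n}(x)\geq\min\{m_{Q,k}(x),\ c-2-k\|x-x_0\|_Q+n/k\}\quad\text{on }B_{Q,k}.
\]
Letting $n\to\infty$ proves Step 2.

Both $B_{Q,k}$ and $m_{Q,k}(x)$ increase with $(Q,k)$. So Step 2 and Lemma \ref{lsc} give $s\geq f(x)$ on each $B_{Q,k}$. By Lemma \ref{lsc} at $x_0$, countably many of these events cover $\Omega$. \eop

\section{Extension and dual representation of conditional risk measures}

From here on, $\F$ is a sub-$\sigma$-algebra of $\mathcal E$ in a probability space $(\Omega,\mathcal E,P)$, and $p,q\in[1,+\infty]$ are conjugate exponents. For $x\in L^0(\mathcal E)$ put
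\[
\nn{x}_p=\E(|x|^p|\F)^{1/p}\quad(p<+\infty),\qquad
\nn{x}_\infty=\bigwedge\{\xi\in\bar L^0\mid|x|\leq\xi\}.
\]
The module $\Mod p$ consists of those $x$ for which $\nn{x}_p$ is a.s. finite, and it carries this $L^0$--norm. By the conditional H\"older inequality, $\E(xy|\F)\in L^0$ for $x\in\Mod p$ and $y\in\Mod q$. The $L^0$--seminorms $|\E(\cdot\,y|\F)|$, $y\in\Mod1$, induce on $\Mod\infty$ an $(\varepsilon,\lambda)$--topology $\sigma_{\varepsilon,\lambda}$ and a locally $L^0$--convex topology $\sigma_c$.

\begin{definition}(See \cite{BN,DS,FKV2,GZZ}.)
Let $1\leq r\leq p<+\infty$ or $r=p=+\infty$. An $L^p$--conditional risk measure is a map $f:\Lp\to L^r(\F)$ which is monotone ($x\geq z$ implies $f(x)\leq f(z)$) and cash invariant ($f(x+\xi)=f(x)-\xi$ for $\xi\in L^p(\F)$). An $\Mod p$--conditional risk measure is a proper monotone map $\Mod p\to\bar L^0$ which is cash invariant for all $\xi\in L^0$.
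\end{definition}

For either kind of map $g$ and for $y\in\Mod q$, let $g^*(y)=\bigvee_x\{\E(xy|\F)-g(x)\}$, where $x$ runs over the space on which $g$ is defined. Put
\begin{align*}
D_1&=\{y\in\Mod q\mid y\leq0,\ \E(y|\F)=-1\},\\
D_0&=\{y\in D_1\mid\nn{y}_q\in L^\infty(\F)\}.
\end{align*}
Our main object is the following theorem.

\begin{theorem}\label{main}
Let $1\leq p\leq+\infty$ and let $f$ be an $L^0$--convex $L^p$--conditional risk measure.

\noindent (1). There is a unique $L^0$--convex $\Mod p$--conditional risk measure $\bar f$ extending $f$. It takes values in $L^0$, and $\bar f^*=f^*$. If $p=+\infty$, this also holds with convexity omitted from both hypothesis and conclusion, and $|\bar f(x)-\bar f(z)|\leq\nn{x-z}_\infty$.

\noindent (2). For every $D$ with $D_0\subset D\subset D_1$, the following are equivalent:
\begin{align}
f(x)&=\bigvee\{\E(xy|\F)-f^*(y)\mid y\in D\}&&\text{for all }x\in\Lp,\label{R}\\
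\bar f(x)&=\bigvee\{\E(xy|\F)-\bar f^*(y)\mid y\in D_1\}&&\text{for all }x\in\Mod p.\label{Rbar}
\end{align}

\noindent (3). If $p=+\infty$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f(x_n)\uparrow f(x)$ whenever $x_n\downarrow x$ in $L^\infty(\mathcal E)$;
\item[(ii)] $f(x)\leq\liminf_nf(x_n)$ whenever $(x_n)$ is bounded in $L^\infty(\mathcal E)$ and $x_n\to x$ a.s.;
\item[(iii)] \eqref{R} and \eqref{Rbar} hold;
\item[(iv)] $\bar f$ is $\sigma_{\varepsilon,\lambda}$--lower semicontinuous;
\item[(v)] $\bar f$ is $\sigma_c$--lower semicontinuous.
\end{enumerate}

\noindent (4). If $p<+\infty$, then \eqref{R} and \eqref{Rbar} always hold, and $\bar f:\Mod p\to L^0$ is continuous both for the $(\varepsilon,\lambda)$--topologies and for the locally $L^0$--convex topologies.
\end{theorem}

\subsection{The extension}

\noindent{\sc Proof of (1).}
For finitely many $x_i\in\Mod p$, the events $A_n=[\sum_i\nn{x_i}_p\leq n]$ increase to $\Omega$, and $I_{A_n}x_i\in\Lp$. Any local extension of $f$ must satisfy
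\begin{equation}\label{ext}
\bar f(x)=f(I_Ax)\ \text{ on }A\qquad\text{whenever }A\in\F\text{ and }I_Ax\in\Lp.
\end{equation}
Since $f$ is local, these prescriptions agree on overlaps. They therefore define an $L^0$--valued extension, and no other extension can be local.

Locality, monotonicity, cash invariance and $L^0$--convexity each concern finitely many elements $x_i$ of $\Mod p$, among which we count the cash amount $\xi$. Apply the property of $f$ to the elements $I_{A_n}x_i$. By \eqref{ext}, the same property holds for $\bar f$ on $A_n$, and hence on $\Omega$. Likewise, on $A_n$,
\[
\E(xy|\F)-\bar f(x)=\E(I_{A_n}xy|\F)-f(I_{A_n}x)\leq f^*(y),
\]
so $\bar f^*=f^*$. Uniqueness follows because $L^0$--convex extensions are local.

If $p=+\infty$, any risk measure $g$ of either kind satisfies $g(z)\leq g(x)+\nn{x-z}_\infty$, because $x\leq z+\nn{x-z}_\infty$. This gives the Lipschitz bound. It also gives locality without convexity, so the argument above applies. \eop

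\medskip
\noindent{\sc Proof of (2).}
For $x\in\Mod p$ put $R(x)=\bigvee\{\E(xy|\F)-f^*(y)\mid y\in D_1\}$. The expression in braces is local in $y$. If $y\in D_1$ and $A=[\nn{y}_q\leq n]$, then $I_Ay-I_{A^c}$ belongs to $D_0$ and equals $y$ on $A$. So the supremum is unchanged when $D_1$ is replaced by $D$.

Thus \eqref{R} says that $R$ extends $f$, while \eqref{Rbar} says that $R=\bar f$. These are equivalent because $R$ is local and $\bar f$ is the only local extension. \eop

\subsection{Reduction to a real function}

Define the real-valued convex monotone function $\Phi(x)=\E f(x)$ on $\Lp$. Note that $R\leq f$ on $\Lp$, by the definition of $f^*$.

\begin{lemma}\label{key}
Let $x\in\Lp$, $y\in L^q(\mathcal E)$ and a real $\delta\geq0$ satisfy
\begin{equation}\label{dsub}
\E(hy)\leq\Phi(x+h)-\Phi(x)+\delta\qquad\text{for all }h\in\Lp.
\end{equation}
Then $\E[f(x)-R(x)]\leq\delta$.
\end{lemma}

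\begin{proof}
The function $g(h)=\E(hy|\F)-f(x+h)+f(x)$ is local, and $g(0)=0$. Its supremum over $\Lp$ is
\[
\eta=f(x)-\{\E(xy|\F)-f^*(y)\}\geq0.
\]
Lemma \ref{exp} gives $\E\eta\leq\delta$, so $\eta$ is a.s. finite. Cash invariance and monotonicity give, respectively,
\[
n(\E(y|\F)+1)=g(n)\leq\eta\ \ (n\in\mathbb Z),\qquad
n\E(y^+|\F)\leq g(nI_{[y>0]})\leq\eta\ \ (n\in\mathbb N).
\]
Hence $\E(y|\F)=-1$ and $y\leq0$, that is, $y\in D_1$. Therefore $f(x)-R(x)\leq\eta$. \eop
\end{proof}

\subsection{$L^\infty$--conditional risk measures}

We use two classical scalar facts, cf. \cite[Appendix A]{FS}. A convex subset of $L^\infty(\mathcal E)$ containing the a.s. limits of its bounded sequences is $\sigma(L^\infty,L^1)$--closed (Krein--\v Smulian). A real-valued lower semicontinuous convex function on a locally convex space is the supremum of its continuous affine minorants.

\medskip
\noindent{\sc Proof of (3).}
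(i)$\Rightarrow$(ii). The sequence $z_n=\sup_{k\geq n}x_k$ decreases to $x$, and $f(z_n)\leq f(x_n)$.

(ii)$\Rightarrow$(iii). By monotonicity, $f$ is bounded on bounded sets. Fatou's lemma and the first fact show that the sublevel sets of $\Phi$ are $\sigma(L^\infty,L^1)$--closed. By the second fact, for each $x$ and $\delta>0$ some $y\in L^1(\mathcal E)$ satisfies \eqref{dsub}. Lemma \ref{key} now gives $f(x)=R(x)$.

(iii)$\Rightarrow$(iv). The epigraph of $\bar f$ is the intersection of the closed sets $\{(x,a)\mid\E(xy|\F)-a\leq f^*(y)\}$, $y\in D_1$.

(iv)$\Rightarrow$(v). Sublevel sets are sections of the epigraph, and $\sigma_c$ is finer than $\sigma_{\varepsilon,\lambda}$.

(v)$\Rightarrow$(i). Let $x_n\downarrow x$ and $a=\sup_nf(x_n)\leq f(x)$. Take $y_1,\dots,y_m\in\Mod1$ and $\varepsilon\in L^0_{++}$. By conditional dominated convergence, $\E((x_n-x)\sum_i|y_i|\,|\F)\downarrow0$ a.s. Let $N$ be the first index at which this quantity is at most $\varepsilon$, and let $z=\sum_nI_{[N=n]}x_n\in L^\infty(\mathcal E)$. Then $f(z)\leq a$ by locality, and $|\E((z-x)y_i|\F)|\leq\varepsilon$ for all $i$. So $x$ lies in the $\sigma_c$--closure of $\{\bar f\leq a\}$, and $f(x)\leq a$. \eop

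\subsection{$L^p$--conditional risk measures for $p<+\infty$}

\noindent{\sc Proof of (4).}
Fix $x\in\Lp$. The nonincreasing, nonnegative quantities
\[
\omega_n=\sup\{\Phi(x+h)-\Phi(x)\mid\|h\|_p\leq4^{-n}\}
\]
tend to $0$. Otherwise there are $b>0$ and $h_n$ with $\|h_n\|_p\leq4^{-n}$ and $\Phi(x+h_n)-\Phi(x)\geq b$. Then $h=\sum_n2^n|h_n|$ belongs to $\Lp$, and monotonicity and convexity give the contradiction
\[
b\leq\Phi(x-2^{-n}h)-\Phi(x)\leq2^{-n}(\Phi(x-h)-\Phi(x))\to0.
\]

Lemma \ref{sub} gives a linear functional $u\leq\Phi(x+\cdot)-\Phi(x)$. It is bounded above on a ball, so $u(h)=\E(hy)$ for some $y\in L^q(\mathcal E)$. Lemma \ref{key} with $\delta=0$ yields $f(x)=R(x)$. This proves \eqref{R} and \eqref{Rbar}.

For continuity, define for $x\in\Mod p$ the nonincreasing, nonnegative sequence
\[
M_n(x)=\bigvee\{\bar f(x+h)-\bar f(x)\mid\nn{h}_p\leq4^{-n}\}.
\]
Every $h$ occurring here has $\|h\|_p\leq4^{-n}$. So for $x\in\Lp$, Lemma \ref{exp} gives $\E M_n(x)\leq\omega_n$, and $M_n(x)\downarrow0$ a.s. As $M_n(x)=M_n(I_Ax)$ on $A$, the same convergence holds for every $x\in\Mod p$.

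Convexity gives $\bar f(x)-\bar f(x+h)\leq\bar f(x-h)-\bar f(x)$. Together with locality, this shows that for every $h\in\Mod p$,
\[
|\bar f(x+h)-\bar f(x)|\leq M_n(x)\quad\text{on }[\nn{h}_p\leq4^{-n}].
\]
For real $\varepsilon>0$ we obtain
\[
P[|\bar f(x+h)-\bar f(x)|>\varepsilon]\leq P[M_n(x)>\varepsilon]+P[\nn{h}_p>4^{-n}],
\]
which proves $\Tel$--continuity. For $\varepsilon\in L^0_{++}$, let $N$ be the first index with $M_n(x)\leq\varepsilon$. Then $4^{-N}\in L^0_{++}$, and $\nn{h}_p\leq4^{-N}$ implies $|\bar f(x+h)-\bar f(x)|\leq\varepsilon$. This proves $\Tc$--continuity. \eop

\begin{remark}
Part (1) contains Theorems 4.21 and 4.28 of \cite{GZZ}. All the dual sets in Theorems 4.25 and 4.31 of \cite{GZZ} lie between $D_0$ and $D_1$. (In Theorem 4.25(3) there, $y\geq0$ is a misprint for $y\leq0$; for $q=+\infty$, the conditions on $\E(|y|^q|\F)$ are read as conditions on $\nn{y}_\infty$.) So parts (2) and (3) contain Theorem 4.25. Continuity implies lower semicontinuity for each topology, so part (4) shows that all seven statements of Theorem 4.31 are true, and in particular equivalent. It also gives Theorem 4.29 without its continuity hypothesis.
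\end{remark}

\end{document}
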